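\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{natbib}
\usepackage{geometry}

\title{Proper Bayes minimax predictive densities when the covariance is unknown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\pred{\hat{p}}
\def\risk{R_{KL}}
\def\gain{\mathcal{E}}
\def\T{{\mathrm{T}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}

\begin{document}
\maketitle

\section{Introduction}

A minimax rule guards against the worst case, while a Bayes rule for a proper prior is coherent and, when unique, admissible. Whether one rule can be both depends on the dimension. For the mean of a $k$-variate normal distribution under quadratic loss, \cite{stein} found that the usual estimator, although minimax, can be improved when $k\ge3$, and \cite{straw71} found proper Bayes minimax estimators when $k\ge5$. An unknown common variance changes little: \cite{straw73} obtained such estimators for $k\ge 5$ and large enough samples.

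The same question arises in prediction. Let $x$ and $y$ be independent given $\theta$, and let $\pred(y\mid x)$ be a density for $y$ computed from $x$. Its Kullback--Leibler risk is
\[
 \risk(\theta,\pred)=\iint f(x\mid\theta)f(y\mid\theta)\log\frac{f(y\mid\theta)}{\pred(y\mid x)}\,dy\,dx ,
\]
and the Bayes rule for a prior $\pi$ is the posterior mean $\pred_\pi$ of $f(y\mid\theta)$ \citep{aitchison}. For normal data with known variance, the answers are those of the estimation problem. \cite{komaki01} improved on the best equivariant density when $k\ge3$, and \cite{liang02} did so with proper priors when $k\ge5$. \cite{george} explained the agreement through superharmonic marginals, and \cite{tsukuma} gave proper Bayes minimax densities for a mean matrix with known covariance.

In practice the covariance has to be learned as well. We consider $J\ge1$ independent populations. In each of them, the observed $n\times p$ matrix $x$ and the future $m\times p$ matrix $y$ have independent normal rows with unknown covariance matrix $\Sigma$, and
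\begin{equation}\label{eq:model}
 E(x)=A\beta,\qquad E(y)=\tilde A\beta,\qquad k\ge1,\quad m\ge1,\quad n\ge k+p .
\end{equation}
Here $\beta$ is an unknown $k\times p$ matrix, $A$ is known and of rank $k$, and $\tilde A$ is known and arbitrary. Dimensions and designs may vary between populations, and no parameter is shared. We call the sum $d$ of the values of $p$ the number of responses. The case $d=1$ is linear regression with unknown variance; by stacking coordinates, it contains samples from $N_k(\mu,\sigma^2I_k)$. The case $d\ge2$ contains multivariate regression, samples from $N_p(\mu,\Sigma)$ with $p\ge2$, and the Behrens--Fisher model.

The benchmark is the Bayesian predictive density $\pred_R$ for the right invariant prior, which is minimax \citep{liang04}. Several authors have improved on it. For $N_k(\mu,\sigma^2I_k)$, \cite{komaki07} did so asymptotically, \cite{kato} in finite samples with $k\ge3$, and \cite{boisbunon} with a larger class of priors and also for $k\le2$ with two observations. For scale parameters alone, \cite{komaki09} treated the two-dimensional Wishart model, and \cite{li} three or more gamma populations. All of these priors are improper. To our knowledge, it has not been decided for any instance of \eqref{eq:model} whether a proper prior can give a minimax predictive density.

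We decide this for all of them: \emph{a proper Bayes minimax predictive density exists if and only if $d\ge2$.} The number of regressors, the sample sizes and the designs play no role. Thus the counterpart of the results of \cite{straw73} and \cite{liang02} is false for regression with unknown variance, however large $k$ is, whereas two responses suffice even when $k=1$. When $d\ge2$ we show more. Any prior with a finite second logarithmic moment is a mixture component of a proper prior whose predictive density is minimax.

\section{Bayesian predictive densities in the multivariate linear model}\label{sec:expr}

Formulae are written for one population; for several, take products. Write $\Sigma=\sigma^\T\sigma$ with $\sigma$ upper triangular with positive diagonal. The parameters $\theta=(\beta,\sigma)$ form a group $\Theta$ under
\[
 (\beta,\sigma)(b,s)=(\beta+b\sigma,\,s\sigma),
\]
which acts by $(x,y)\mapsto(A\beta+x\sigma,\tilde A\beta+y\sigma)$ and has right invariant measure $\rho(d\theta)=\prod_j\sigma_{jj}^{-(p-j+1)}d\beta\,d\sigma$. We put $\pred_R=\pred_\rho$. If an invariant model has positive continuous densities and the group is amenable, the best equivariant predictive density is minimax \citep{liang04}. If the action on the parameter is simply transitive, this density is the Bayes rule for $\rho$ \citep{komaki02,bolik}. As $\Theta$ is solvable, both results apply, and the constant finite risk $R_*$ of $\pred_R$ is the minimax value.

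For a predictive density $\pred$ and a finite measure $\pi\ne0$ of mass $|\pi|$, define
\[
 \Delta(\theta,\pred)=R_*-\risk(\theta,\pred)\le R_*,\qquad
 \gain(\pi)=\int\Delta(\theta,\pred_\pi)\,\pi(d\theta).
\]
Then $\pred$ is minimax if and only if $\Delta(\cdot,\pred)\ge0$. Since $\pred_\pi$ is the Bayes rule,
\begin{equation}\label{eq:bayes}
 \int\Delta(\theta,\pred)\,\pi(d\theta)\le\gain(\pi),\qquad 0\le\gain(\pi)\le R_*|\pi| .
\end{equation}
By Fatou's lemma, applied to $f\log(f/\pred)-f+\pred\ge0$, the function $\Delta$ is upper semicontinuous in $\theta$ and under almost everywhere convergence of predictive densities.

Let $t_0=(b_0,s_0)\in\Theta$ consist of the least squares estimate from $x$ and the triangular factor of its residual matrix $s_0^\T s_0$. Let $t_1=(b_1,s_1)$ be the same statistic computed from $(x,y)$. Both are sufficient and equivariant, so the joint law of the pivots $e_l=(c_l,w_l)=\theta^{-1}t_l$ $(l=0,1)$ is free of $\theta$. So is the law $Q$ of the increment $h=t_0^{-1}t_1$. With respect to $\rho$, the statistic $t_l$ has density
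\begin{equation}\label{eq:lik}
 g_l(b,s\mid\theta)\propto|\Sigma|^{-n_l/2}\prod_{j}s_{jj}^{\,n_l-k+p-2j+1}
 \exp\Big[-\tfrac12\tr\Sigma^{-1}\{s^\T s+(b-\beta)^\T C_l(b-\beta)\}\Big],
\end{equation}
where $n_0=n$, $n_1=n+m$, $C_0=A^\T A$ and $C_1=C_0+\tilde A^\T\tilde A$.

We shall use one more standard fact. Given the preceding columns, $w_{0,jj}^2$ and $w_{1,jj}^2-w_{0,jj}^2$ are independent chi-square variables with $n-k-j+1$ and $m$ degrees of freedom. Hence
\begin{equation}\label{eq:indep}
 \text{the variables } w_{1,jj} \text{ and } w_{0,jj}^2/w_{1,jj}^2\ (j=1,\dots,p) \text{ are mutually independent,}
\end{equation}
and the ratios, which are functions of $h$, have the laws $\mathrm{Beta}\{(n-k-j+1)/2,m/2\}$.

The ratio formula below is due to \cite{george} for known variance and to \cite{boisbunon} for a single unknown variance.

\begin{theorem}\label{th:ratio}
Let $\pi\neq0$ be finite, $F(t)=\int g_0(t\mid\theta)\pi(d\theta)$ and $G(t)=\int g_1(t\mid\theta)\pi(d\theta)$. Then
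\[
 \pred_\pi(y\mid x)=\frac{G(t_1)}{F(t_0)}\,\pred_R(y\mid x).
\]
If $y$ is drawn from $\pred_R(\cdot\mid x)$, then $h$ has law $Q$, whatever $x$. Consequently,
\[
 F(t)=\int G(th)\,Q(dh),\qquad \gain(\pi)=\iint G(th)\log\frac{G(th)}{F(t)}\,Q(dh)\,\rho(dt).
\]
\end{theorem}

\begin{proof}
Give $\theta$ the measure $\rho$. By right invariance, $t_l=\theta e_l$ has law $\rho$, and $(t_0,h)$ has law $\rho\otimes Q$. By sufficiency, the marginal densities of $x$ and of $(x,y)$ under $\pi$ are therefore those under $\rho$ multiplied by $F(t_0)$ and $G(t_1)$. This gives the ratio formula. The density $\pred_R$ depends on $x$ only through $t_0$, and $t_1$ is a function of $(t_0,y)$. By equivariance, the law of $h$ under $\pred_R(\cdot\mid x)$ does not depend on $x$, so it is $Q$. The last two identities follow by integration.
\end{proof}

\section{Existence of proper Bayes minimax densities}\label{sec:main}

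\subsection{Nonexistence for a single response}

When $d=1$ the obstruction lies at small variances. No symmetry or smoothness of the prior is assumed.

\begin{theorem}\label{th:no}
If $d=1$, no proper prior $\pi$ gives a minimax predictive density. More precisely, for every $\sigma_0>0$ there are $\beta$ and $\sigma\le\sigma_0$ such that $\risk\{(\beta,\sigma),\pred_\pi\}>R_*$.
\end{theorem}

\begin{proof}
Suppose that $|\pi|=1$ and $\Delta(\theta,\pred_\pi)\ge0$ whenever $\sigma\le\sigma_0$. Let $\phi$ be the standard normal density on $\mathbb R^k$, put $Z_l=-\log w_l$, and define
\begin{equation}\label{eq:VW}
 V(u)=1_{\{u\ge0\}}\int\phi(b)\log G(b,e^{-u})\,db,\qquad W(u)=E\,V(u+Z_1).
\end{equation}
By Lemmas~\ref{lem:walk} and~\ref{lem:min}, $W$ is bounded below. On the other hand, $G$ is a probability density with respect to $db\,ds/s$, so Jensen's inequality gives $\int_0^\infty e^{V(u)}du\le\phi(0)$. Using it once more,
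\[
 \int_0^\infty e^{W(u)}du\le E\int_0^\infty e^{V(u+Z_1)}du\le\phi(0)+E|Z_1|<\infty ,
\]
which is a contradiction.
\end{proof}

\subsection{Choice of prior for several responses}\label{sec:prior}

Now let $d\ge2$. We start from any probability measure $\nu$ such that, in each population,
\begin{equation}\label{eq:moment}
 \int\log^2\big(2+\|\beta\|+\|\Sigma\|+\|\Sigma^{-1}\|\big)\,\nu(d\theta)<\infty .
\end{equation}
Point masses and normal--inverse-Wishart priors qualify. Following the restricted Bayes principle of \cite{hodges}, we contaminate $\nu$ in the least favourable way. Fix a dense sequence $\theta_1,\theta_2,\dots$ in $\Theta$, and let
\begin{equation}\label{eq:prior}
 \pi_i=\nu+\mu_i,\qquad \mu_i \text{ minimising } \gain(\nu+\mu)\text{ over finite measures }\mu\text{ on }\{\theta_1,\dots,\theta_i\}.
\end{equation}
The mass of $\mu$ is unconstrained, and the difficulty is to show that $|\pi_i|$ stays bounded. For this we use two standardised coefficients:
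\begin{itemize}
\item[(i)] if $J\ge2$, $\delta_j=\beta_{11}/\sigma_{11}$ in population $j$, for $j=1,2$;
\item[(ii)] if $J=1$, so that $p\ge2$, $\delta_1=\beta_{11}/\sigma_{11}$ and $\delta_2=\sigma_{12}/\sigma_{22}$.
\end{itemize}

\subsection{Minimaxity for several responses}

\begin{theorem}\label{th:yes}
Let $d\ge2$ and let $\nu$ satisfy \eqref{eq:moment}. There is a proper prior $\pi$, with $\pi\ge a\nu$ for some $a>0$, such that $\pred_\pi$ is minimax. This density is admissible and dominates $\pred_R$. Among all minimax predictive densities, it has the smallest average risk under $\nu$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:kkt}, the priors \eqref{eq:prior} exist, and
\begin{equation}\label{eq:kkt}
 \Delta(\theta_j,\pred_{\pi_i})\ge0\quad(j\le i),\qquad\text{with equality if }\mu_i(\{\theta_j\})>0 .
\end{equation}
Suppose that $|\pi_i|\to\infty$ along a subsequence, and put $\bar\pi_i=\pi_i/|\pi_i|$. Then $\gain(\bar\pi_i)\le\gain(\nu)/|\pi_i|\to0$. The function $r$ of Lemma~\ref{lem:key} satisfies $\int r^2d\nu<\infty$ by \eqref{eq:moment}, and \eqref{eq:kkt} gives
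\[
 \int r^2\Delta(\cdot,\pred_{\pi_i})\,d\bar\pi_i=\frac1{|\pi_i|}\int r^2\Delta(\cdot,\pred_{\pi_i})\,d\nu\le\frac{R_*}{|\pi_i|}\int r^2d\nu\longrightarrow0 .
\]
By Lemma~\ref{lem:key}, the lower limit of the left-hand side is at least $1/2$. This contradiction shows that $\sup_i|\pi_i|<\infty$.

Along a subsequence, $\mu_i$ thus converges vaguely to a finite measure $\mu$. Let $\pi$ be $\nu+\mu$, normalised. The likelihoods \eqref{eq:lik} are continuous in $\theta$ and vanish at infinity in $\Theta$, so $\pred_{\pi_i}\to\pred_\pi$ almost everywhere. By \eqref{eq:kkt} and upper semicontinuity, $\Delta(\theta,\pred_\pi)\ge0$ at every $\theta_j$, and then at every $\theta$. Hence $\pred_\pi$ is minimax.

It is admissible, being the unique Bayes rule for a proper prior with finite Bayes risk. Lemma~\ref{lem:flat}(b), applied to a constant sequence, shows that $\gain(\pi)>0$, so $\Delta(\cdot,\pred_\pi)$ is somewhere positive. Finally, for any minimax $\pred$, \eqref{eq:bayes} and \eqref{eq:kkt} give
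\[
 \int\Delta(\cdot,\pred)\,d\nu\le\int\Delta(\cdot,\pred)\,d\pi_i\le\gain(\pi_i)=\int\Delta(\cdot,\pred_{\pi_i})\,d\nu .
\]
By Fatou's lemma, the upper limit of the last term is at most $\int\Delta(\cdot,\pred_\pi)\,d\nu$.
\end{proof}

Together, the two theorems give an effect of Stein's type. Neither of two unrelated regressions admits a proper Bayes minimax predictive density, but the pair does.

\section{Discussion}

The threshold has a simple explanation, which is heuristic and is not used in the proofs. As in \cite{brown}, the square root of a minimax prior should behave like a positive superharmonic function. With known variance, the smallest such functions decay like $\|\beta\|^{2-k}$, which is square integrable at infinity exactly when $k\ge5$. When a variance is unknown and small, the coefficients are nearly known and only the logarithm of the variance remains uncertain. This logarithm is in effect confined to a half-line, which ends where the noise becomes comparable to the coefficients. A positive concave function on a half-line is never square integrable. Two variances give a quadrant, whose Green function decays like $\eta_1\eta_2/\|\eta\|^4$ and is square integrable.

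Theorem~\ref{th:no} also limits the analogy between estimation and prediction. In $N_k(\mu,\sigma^2I_k)$ with $k\geq5$ and a large enough sample, some proper priors give minimax estimators of $\mu$, but none gives a minimax predictive density.

The prior of Theorem~\ref{th:yes} is a limit of solutions of finite-dimensional convex problems, and it may depend on both designs. We have no closed form for it, and we do not know whether a single proper prior can serve all sample sizes.

\appendix

\section{Lemmas used in the proof of Theorem~\ref{th:no}}

Here $d=1$ and $u^+=\max(u,0)$. Put $\chi=Z_0-Z_1=\log(s_1/s_0)\ge0$. By \eqref{eq:indep}, $\chi$ is independent of $Z_1$ and $E(e^{\lambda\chi})<\infty$ for $\lambda<1$. For $0\le\alpha\le1/2$, let $Q_\alpha(dh)\propto e^{\alpha\chi}Q(dh)$. Let $\chi_\alpha$ have the law of $\chi$ under $Q_\alpha$, independently of the other variables, and put $D_\alpha=\chi-\chi_\alpha$. The random walk with steps $D_0$ was used by \cite{li} to construct improved priors in gamma models; we need its tilted versions. Constants $C$ may change from line to line, but do not depend on $u$ or $\alpha$.

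\begin{lemma}\label{lem:walk}
Suppose that $|\pi|=1$ and $\Delta(\theta,\pred_\pi)\ge0$ whenever $\sigma\le\sigma_0$. Then the function $W$ in \eqref{eq:VW} is continuous, $|W(u)|\le C(1+u^+)$, and for some $u_0\geq0$,
\begin{equation}\label{eq:walk}
 W(u)\ge E\,W(u+D_\alpha)-C\alpha^2-Ce^{-u/10}\qquad(u\ge u_0,\ 0<\alpha\le1/2).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:lik}, $G(b,s)\le Cs^{-k}$. Restricting $\pi$ to a compact set of positive mass bounds $G$ from below, and we get
\begin{equation}\label{eq:apriori}
 |\log G(b,s)|\le C(1+|\log s|+s^2+\|b\|^2).
\end{equation}
Thus $|V(u)|\le C(1+u^+)$. The bound on $W$ follows, and so does its continuity, by dominated convergence. Since $\int|\phi(b-z)-\phi(b)|(1+\|b\|^2)db\le C\|z\|$ for $\|z\|\le1$,
\begin{equation}\label{eq:shift}
 \Big|\int\phi(b)\log G(b+z,e^{-u})\,db-V(u)\Big|\le C\|z\|(1+u)\qquad(u\ge0,\ \|z\|\le1).
\end{equation}
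Define $U$ from $F$ as $V$ is defined from $G$. The same estimates hold for $F$ and $U$.

Let $\sigma=e^{-u}\le1$, so that $t_1=(\beta+c_1e^{-u},e^{-u-Z_1})$. On the event $\{\|c_1\|\le e^{u/2},\,w_1\le e^u\}$ we apply \eqref{eq:shift}. Its complement has probability $O(e^{-u})$, and there we use \eqref{eq:apriori} and the Cauchy--Schwarz inequality. This gives
\[
 \int\phi(\beta)\,E_\theta\{\log G(t_1)\}\,d\beta=W(u)+O(e^{-u/4}).
\]
The same holds with $F(t_0)$ and $E\,U(u+Z_0)$. By Theorem~\ref{th:ratio}, $\Delta(\theta,\pred_\pi)=E_\theta\{\log G(t_1)-\log F(t_0)\}$, so for all large $u$,
\begin{equation}\label{eq:step1}
 W(u)\ge E\,U(u+Z_0)-Ce^{-u/4}.
\end{equation}

Next write $h=(c,e^\chi)$. We have $\|c\|\le Ce^\chi$, because $s_1^2\ge s_0^2+(b_1-b_0)^\T C_0(b_1-b_0)$. Let $Q'$ be $Q_\alpha$ conditioned on $\chi\le u/2$. By Theorem~\ref{th:ratio} and Jensen's inequality,
\[
 \log F(b,e^{-u})\ge\int\log G(b+ce^{-u},e^{-u+\chi})\,Q'(dh)-\int\log\frac{dQ'}{dQ}\,dQ' .
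\]
Markov's inequality gives $\pr(\chi_\alpha>u/2)\le Ce^{-u/8}$. The conditioning lowers the mean of $\chi$, so for large $u$ the last integral is at most
\[
 \alpha E(\chi_\alpha)-\log E(e^{\alpha\chi})-\log\pr(\chi_\alpha\le u/2)\le C\alpha^2+Ce^{-u/8}.
\]
Now integrate against $\phi(b)$ and apply \eqref{eq:shift}, noting that $\|c\|e^{-u}\le Ce^{-u/2}$ under $Q'$. Removing the conditioning costs at most $C(1+u)e^{-u/8}$. Hence
\begin{equation}\label{eq:step2}
 U(u)\ge E\,V(u-\chi_\alpha)-C\alpha^2-Ce^{-u/10}
\end{equation}
for large $u$. After increasing $C$, this holds for all real $u$, since $U$ and $V$ are bounded on every left half-line. Substituting \eqref{eq:step2} into \eqref{eq:step1}, and using $Z_0=Z_1+\chi$ with $Z_1$ independent of $\chi$, we obtain \eqref{eq:walk}.
\end{proof}

\begin{lemma}\label{lem:min}
A continuous function $W$ that satisfies $|W(u)|\le C(1+u^+)$ and \eqref{eq:walk} is bounded below.
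\end{lemma}

\begin{proof}
The derivative of $E(\chi_\alpha)$ in $\alpha$ is the variance of $\chi_\alpha$, so $E(D_\alpha)\le-\kappa\alpha$ for some $\kappa>0$. From $z^+\le z+10e^{-z/10}$ we deduce
\[
 E\,(u+D_\alpha)^+\le u-\kappa\alpha+Ce^{-u/10}.
\]
Moreover, $D_\alpha$ is stochastically smaller than $D_0$, and $E(e^{-D_0/10})>1$ by symmetry. Hence there are $\kappa'>0$ and $u_1\ge u_0$, free of $\alpha$, such that for $u\ge u_1$,
\[
 E\,e^{-(u+D_\alpha)^+/10}=e^{-u/10}E\min(e^{-D_\alpha/10},e^{u/10})\ge(1+\kappa')e^{-u/10}.
\]
Since $D_\alpha$ has negative mean, $E(e^{\lambda D_\alpha})<1$ for some $\lambda=\lambda(\alpha)>0$. For $\varepsilon>0$, put
\[
 \Phi(u)=W(u)+K_1\alpha u^+-K_2e^{-u^+/10}+\varepsilon e^{\lambda u}.
\]
Choose $K_1$ so that $K_1\kappa\alpha^2$ absorbs the term $C\alpha^2$ in \eqref{eq:walk}, and then $K_2$ so that $K_2\kappa'e^{-u/10}$ absorbs all the terms in $e^{-u/10}$. Neither depends on $\alpha$ or $\varepsilon$, and $E\,\Phi(u+D_\alpha)<\Phi(u)$ for $u\ge u_1$. So $\Phi$ has no global minimum in $[u_1,\infty)$. As $\Phi$ is continuous and tends to $+\infty$ as $u\to\infty$,
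\[
 \inf\Phi=\inf_{u\le u_1}\Phi(u)\ge\inf_{u\le u_1}W(u)-K_2>-\infty .
\]
Let $\varepsilon\to0$ and then $\alpha\to0$.
\end{proof}

\section{Lemmas used in the proof of Theorem~\ref{th:yes}}

In Lemmas~\ref{lem:inv}--\ref{lem:key}, $(\pi_i)$ is any sequence of probability measures with $\gain(\pi_i)\to0$, and $F_i$ and $G_i$ are the corresponding marginals. We write $E_i$ for expectation over $(\theta,x,y)$ with $\theta\sim\pi_i$. An element specified in one population is taken to be the identity in the others. For $e=(c,w)$, the coefficients of Section~\ref{sec:prior} transform as
\begin{equation}\label{eq:delta}
 \delta_j(\theta e)=\frac{\delta_j(\theta)+c_{11}}{w_{11}},\qquad\text{except that}\quad
 \delta_2(\theta e)=\frac{w_{11}\delta_2(\theta)+w_{12}}{w_{22}}\quad\text{in case (ii).}
\end{equation}

\begin{lemma}\label{lem:inv}
Let $T_i(g)=\int|G_i(tg)-G_i(t)|\,\rho(dt)$. If $g=(0,v)$ in one population and $v^\T v-I$ is positive semidefinite, then $T_i(g)\to0$.
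\end{lemma}

\begin{proof}
Right invariance gives $T_i(g^{-1})=T_i(g)$ and $T_i(gg')\le T_i(g)+T_i(g')$, so $H=\{g:T_i(g)\to0\}$ is a subgroup. Furthermore, $T_i(g)$ is the $L^1$ distance between the laws of $\theta e_1$ and $\theta e_1g^{-1}$. It is therefore at most the distance between the laws of $e_1$ and $e_1g^{-1}$, which tends to zero as $g$ tends to the identity because $e_1$ has a density. Thus the functions $T_i$ are equicontinuous.

By Theorem~\ref{th:ratio} and Pinsker's inequality,
\[
 \iint|G_i(th)-F_i(t)|\,\rho(dt)\,Q(dh)\le\{2\gain(\pi_i)\}^{1/2}.
\]
Hence $\iint T_i(h^{-1}h')Q(dh)Q(dh')\to0$. By equicontinuity, $h^{-1}h'\in H$ for all $h$ and $h'$ in the support of $Q$.

Take $x$ such that $t_0$ is the identity. Since $\pred_R>0$, the support of $Q$ contains the value of $t_1$ for every $y$. The choice $y=0$ gives the identity, so the support lies in $H$. Let $y$ have first row $z^\T$ in the chosen population and be zero elsewhere. The least squares updating formulae give
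\[
 t_1=h_z=(az^\T,v_z),\qquad v_z^\T v_z=I+\omega zz^\T,
\]
where $a\in\mathbb R^k$ and $\omega>0$ depend only on the designs. Since $v_{-z}=v_z$, the group $H$ contains $h_zh_{-z}^{-1}=(2az^\T,I)$ for every $z$. It then contains $(az^\T,I)^{-1}h_z=(0,v_z)$. Multiplying $(0,v)$ on the right by $(0,v_z)$ adds $\omega(v^\T z)(v^\T z)^\T$ to $v^\T v$. Every positive semidefinite matrix is a finite sum of matrices of rank one, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:flat}
\textup{(a)} If $\varphi(w_1)$ is a square integrable function of the pivot $w_1$ of one population, then $E_i[E_i\{\varphi(w_1)\mid x,y\}-E\varphi(w_1)]^2\to0$.

\textup{(b)} For $j=1,2$, $|\delta_j(\theta)|\to\infty$ in probability under $\pi_i$.
\end{lemma}

\begin{proof}
(a) For $M$ positive semidefinite, let $\varphi_M(w)=\exp\{-\tr(ww^\T M)/2\}$, and let $g=(0,v)$ with $v^\T v=I+M$. By \eqref{eq:lik}, $g_1(t_1g\mid\theta)/g_1(t_1\mid\theta)=K_v\varphi_M(w_1)$ for a constant $K_v$. Therefore
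\[
 G_i(t_1g)/G_i(t_1)=K_vE_i\{\varphi_M(w_1)\mid x,y\}.
\]
Taking expectations shows that $1/K_v=E\varphi_M(w_1)$. The conditional expectation is thus at $L^1$ distance $T_i(g)/K_v$ from its mean. As $\varphi_M$ is bounded, Lemma~\ref{lem:inv} proves (a) for $\varphi_M$. The matrix $ww^\T$ determines $w$, so by uniqueness of Laplace transforms the functions $\varphi_M$ span a dense subspace of $L^2$ of the law of $w_1$. This law does not depend on $i$, and conditional expectation is a contraction, so (a) holds for every $\varphi$.

(b) Let $v$ be diagonal, with entry $2$ at the position of the denominator of $\delta_j$ and entries $1$ elsewhere. Then $\delta_j\{t(0,v)\}=\delta_j(t)/2$. By Lemma~\ref{lem:inv}, the probabilities of the disjoint events $2^l\le|\delta_j(t_1)|<2^{l+1}$ $(l=0,1,\dots)$ differ by amounts that tend to zero, so each of them tends to zero. By \eqref{eq:delta}, $\pr_\theta\{1\le|\delta_j(t_1)|<2\}$ is a positive continuous function of $\delta_j(\theta)$. Hence $\pi_i(|\delta_j|\le L)\to0$ for every $L$.
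\end{proof}

The next lemma is the main estimate. It adapts the weighted energy method of \cite{agmon}, in which a Hardy inequality, here that of a quadrant, is set against the cost of a weight.

\begin{lemma}\label{lem:key}
There is a continuous function $r$ on $\Theta$, depending only on the model, with $1\le r\le C\log(2+|\delta_1|+|\delta_2|)$ and the following property. If $\gain(\pi_i)\to0$ and $\int r^2d\pi_i<\infty$ for each $i$, then
\[
 \liminf_i\int r(\theta)^2\Delta(\theta,\pred_{\pi_i})\,\pi_i(d\theta)\ge1/2 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: coordinates.} Let $\lambda_{lj}$ be the logarithm of the diagonal entry of $w_l$ at the position of the denominator of $\delta_j$. Let $\kappa_j$ be the standard deviation of $\lambda_{1j}-\lambda_{0j}$, and put
\[
 \xi_j=\{\lambda_{1j}-\lambda_{0j}-E(\lambda_{1j}-\lambda_{0j})\}/\kappa_j,\qquad
 \zeta_j=\{\lambda_{1j}-E(\lambda_{1j})\}/\kappa_j\qquad(j=1,2).
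\]
The vector $\xi$ is a function of $h$. By \eqref{eq:indep}, it has mean zero and identity covariance, it is independent of $\zeta$, and its cumulant generating function $\Psi$ is finite near the origin.

With $L(\delta)=\frac12\log(1+\delta^2)$, define
\[
 \eta_1=K+\frac{L(\delta_1)}{\kappa_1},\qquad
 \eta_2=\begin{cases}K+L(\delta_2)/\kappa_2&\text{in case (i)},\\ K+\{L(\delta_1)+L(\delta_2)\}/\kappa_2&\text{in case (ii)}.\end{cases}
\]
Put $r=\|\eta(\theta)\|$, $\hat\eta_j=\eta_j(t_0)+E(\lambda_{0j})/\kappa_j$ and $N=\hat\eta-\eta(\theta)$. The constant $K$ is taken large enough that $\eta$ and $\hat\eta$ lie in $[1,\infty)^2$.

Each map in \eqref{eq:delta} has the form $\delta\mapsto a\delta+b$ with $a>0$. Such a map changes $L$ by at most $\log(1+a+|b|)+|\log a|$ in absolute value, and the change tends to $\log a$ as $|\delta|\to\infty$. It follows that
\begin{equation}\label{eq:N}
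 \|N\|\le N^*,\qquad N\to\xi-\zeta\quad\text{as }\min(|\delta_1|,|\delta_2|)\to\infty\text{ with the pivots fixed},
\end{equation}
where $N^*$ is a function of $e_0$ with finite moments of all orders. In case (ii), the two terms $\pm\log w_{0,11}$ cancel in the limit of $N_2$.

\emph{Step 2: a competitor.} Let $\vartheta\in[0,\pi/2]$ be the polar angle in the quadrant, and set
\[
 \psi=\cos\{3(\vartheta-\pi/4)/2\}>0,\qquad\gamma=-2\nabla\log\psi .
\]
The field $\gamma$ is smooth away from the origin and homogeneous of degree $-1$, and
\begin{equation}\label{eq:hardy}
 \operatorname{div}\gamma-\tfrac12\|\gamma\|^2=-2\,\frac{\nabla^2\psi}{\psi}=\frac{9}{2\|\eta\|^2}.
\end{equation}
Increase $K$ so that $\gamma(\hat\eta)$ stays in a neighbourhood of zero on which $0\le\Psi(z)\le\|z\|^2$. By Theorem~\ref{th:ratio},
\[
 \tilde p(y\mid x)=\pred_R(y\mid x)\exp[\gamma(\hat\eta)^\T\xi-\Psi\{\gamma(\hat\eta)\}]
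\]
is a predictive density. Since $E(\xi)=0$,
\[
 r^2\Delta(\theta,\tilde p)=E_\theta\big[r^2\{\gamma(\hat\eta)-\gamma(\eta)\}^\T\xi-r^2\Psi\{\gamma(\hat\eta)\}\big].
\]
On the segment from $\eta$ to $\hat\eta$ the norm is at least $\min(r,\|\hat\eta\|)/\sqrt2$, and $r/\|\hat\eta\|\le1+N^*$. The integrand is therefore bounded by $C(1+N^*)^3(1+\|\xi\|)$, so $r^2\Delta(\cdot,\tilde p)$ is bounded.

Let $\min(|\delta_1|,|\delta_2|)\to\infty$ along a sequence on which $\eta/r$ converges to a unit vector $\eta_*$. By \eqref{eq:N}, \eqref{eq:hardy} and dominated convergence,
\[
 r^2\Delta(\theta,\tilde p)\to\sum_{j,l}\partial_l\gamma_j(\eta_*)\,E\{(\xi_l-\zeta_l)\xi_j\}-\tfrac12\|\gamma(\eta_*)\|^2=\frac92 .
\]
The limit does not depend on $\eta_*$, so Lemma~\ref{lem:flat}(b) gives
\begin{equation}\label{eq:lower}
 \int r^2\Delta(\cdot,\tilde p)\,d\pi_i\to9/2 .
\end{equation}

\emph{Step 3: comparison with the Bayes rule.} Put $\ell=\log(\tilde p/\pred_{\pi_i})$, $S=E_i(r^2\mid x,y)$ and $\tau=\|\hat\eta\|^2$. Young's inequality and $\log z\le z-1$ give
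\[
 S\ell\le S\log(S/\tau)-S+\tau e^\ell\le(S-\tau)^2/\tau+\tau(e^\ell-1).
\]
Under $E_i$, the conditional density of $y$ given $x$ is $\pred_{\pi_i}$, and $\tau$ is an integrable function of $x$. Hence $E_i\{\tau(e^\ell-1)\}=0$, and
\begin{equation}\label{eq:upper}
 \int r^2\{\Delta(\cdot,\tilde p)-\Delta(\cdot,\pred_{\pi_i})\}\,d\pi_i=E_i(S\ell)\le E_i\{(S-\tau)^2/\tau\}.
\end{equation}
These expectations are well defined, because the right-hand side is finite by \eqref{eq:N} and the identity
\[
 \frac{S-\tau}{\tau^{1/2}}=E_i\Big(\frac{-2\hat\eta^\T N+\|N\|^2}{\|\hat\eta\|}\ \Big|\ x,y\Big).
\]
By \eqref{eq:N} and Lemma~\ref{lem:flat}(b), both $N-(\xi-\zeta)$ and $\|N\|^2/\|\hat\eta\|$ tend to zero in mean square. By Lemma~\ref{lem:flat}(a), so does $E_i(\zeta\mid x,y)$. As $\xi$ and $\hat\eta$ are functions of the data, $(S-\tau)/\tau^{1/2}$ differs from $-2\hat\eta^\T\xi/\|\hat\eta\|$ by a term that tends to zero in mean square.

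Finally, $\hat\eta/\|\hat\eta\|-\eta/r\to0$ in probability, and $E_\theta(\eta^\T\xi/r)^2=1$ for every $\theta$. The right-hand side of \eqref{eq:upper} therefore tends to $4$. With \eqref{eq:lower}, this gives the bound $9/2-4=1/2$.
\end{proof}

\begin{lemma}\label{lem:kkt}
The minimum in \eqref{eq:prior} is attained, and every minimiser satisfies \eqref{eq:kkt}.
\end{lemma}

\begin{proof}
By Theorem~\ref{th:ratio}, $\gain(\nu+\mu)$ is the Kullback--Leibler divergence between two measures of equal mass, so it is lower semicontinuous in the $i$ weights of $\mu$. If it stayed bounded along a sequence with $|\mu|\to\infty$, the normalised priors would have $\gain\to0$ while concentrating on a finite set, contrary to Lemma~\ref{lem:flat}(b). Hence a minimiser $\mu_i$ exists.

Fix $j\le i$. Let $\pi^\varepsilon$ be obtained by adding the mass $\varepsilon$ to $\pi_i$ at $\theta_j$, where $\varepsilon>-\mu_i(\{\theta_j\})$. Minimality and \eqref{eq:bayes} give
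\[
 \gain(\pi_i)\le\gain(\pi^\varepsilon)=\int\Delta(\cdot,\pred_{\pi^\varepsilon})\,d\pi_i+\varepsilon\Delta(\theta_j,\pred_{\pi^\varepsilon})\le\gain(\pi_i)+\varepsilon\Delta(\theta_j,\pred_{\pi^\varepsilon}).
\]
All terms are finite, so $\varepsilon\Delta(\theta_j,\pred_{\pi^\varepsilon})\ge0$. Letting $\varepsilon\downarrow0$, upper semicontinuity gives $\Delta(\theta_j,\pred_{\pi_i})\ge0$. If $\mu_i(\{\theta_j\})>0$, we may also let $\varepsilon\uparrow0$. Then $\pred_{\pi^\varepsilon}/\pred_{\pi_i}\to1$ uniformly, which gives the reverse inequality.
\end{proof}

\end{document}
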